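# Sharp Approximation Rates for the Nonlinear Joint Spectral Radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately compositions of length $k$ approximate the joint spectral radius (JSR) of a family of homogeneous, order-preserving maps. On every polyhedral cone of dimension $d\ge2$, the worst-case error for Lipschitz families has order exactly $(\log k/k)^{1/(d-1)}$. We also find the exact order for Hölder families and the optimal modulus of continuity of the JSR. Beyond polyhedral cones, the JSR equals the generalized JSR for all Hölder families on Lorentz cones, but the two differ for a pair of Lipschitz maps on the $3\times3$ positive semidefinite matrices. Finally, on polyhedral and Lorentz cones we replace the known two-sided estimate for subhomogeneous families by an exact formula.

## 1 Introduction

This paper concerns the stability of switched systems
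$$x_{k+1}=f_{\sigma(k)}(x_k),\qquad f_{\sigma(k)}\in\mathcal F,$$
where the maps of $\mathcal F$ preserve the order of a finite-dimensional cone $\mathcal K$ and the switching rule $\sigma$ is arbitrary. Their largest growth rate is the nonlinear joint spectral radius $\rho(\mathcal F)$ of Deidda, Guglielmi and Tudisco [6]. A two-player version is studied in [1].

For matrices, the Berger–Wang theorem [2] identifies $\rho(\mathcal F)$ with the generalized JSR $\widehat\rho(\mathcal F)$, which involves only periodic switching. Quantitative estimates are known [3, 10]. Moreover, products grow at most polynomially when $\rho(\mathcal F)=1$ [8], and $\rho$ is Hölder continuous [7, 4].

The nonlinear theory has so far been qualitative. It is proved in [6] that compositions of length $k$ have norm at most $C_\epsilon(\rho(\mathcal F)+\epsilon)^k$ (Theorem 3.4 and Corollary 3.5). It is also proved that $\rho=\widehat\rho$ for homogeneous families whose compositions all have dominant eigenvectors in one interior subcone (Corollary 5.22). The authors ask whether equicontinuity suffices for this equality. Lins and Peperko [12] proved that it does on polyhedral cones, deduced the continuity of the JSR, and asked about other cones. Their compactness argument gives no rate.

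Our main result makes the equality effective, with the optimal rate. Compositions of length at most $k$ provide a lower bound $\widehat\rho_k$ and an upper bound $\overline\rho_k$ for the JSR. For $L$-Lipschitz families on a polyhedral cone of dimension $d$ we prove
$$\overline\rho_k(\mathcal F)-\widehat\rho_k(\mathcal F)\le C\,L\Big(\frac{\log k}{k}\Big)^{1/(d-1)},$$
with $C$ independent of the family. No irreducibility or eigenvector hypothesis is needed. The rate, including the logarithm, is attained on every such cone. Thus, in dimension three, finitely many piecewise linear maps with $\rho=1$ can produce growth $\exp(c\sqrt{k\log k})$, and this is the worst case up to the constant.

It is natural to hope for a similar estimate on every cone. We show that none exists, since the equality $\rho=\widehat\rho$ itself can fail for two Lipschitz maps. The equality does hold on Lorentz cones, where we do not determine the rate.

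#### Structure of the paper and main contributions

Section 2 fixes the notation, and Appendix A states the results that we quote.

- Section 3 treats polyhedral cones. It contains the effective equality for Lipschitz and Hölder families (Theorem 3.2), its optimality (Theorem 3.4), and the optimal modulus of continuity (Theorem 3.5).
- Section 4 proves the equality on Lorentz cones (Theorem 4.2) and disproves it on semidefinite cones of order at least three (Theorem 4.4).
- Section 5 sharpens the bounds $\rho(\mathcal F_\infty)\le\rho(\mathcal F)\le\rho(\mathcal F_0)$ of [6, Theorem 4.7] for subhomogeneous families: $\rho(\mathcal F)$ is the median of $\rho(\mathcal F_\infty)$, $1$ and $\rho(\mathcal F_0)$ (Theorem 5.1).

## 2 Preliminaries

Let $\mathcal K$ be a solid, closed, pointed convex cone in a normed space of dimension $d\ge2$. We write $x\le y$ if $y-x\in\mathcal K$, and $x\ll y$ if $y-x\in\operatorname{Int}\mathcal K$. For $y\in\mathcal K\setminus\{0\}$ we put $\hat y=y/\|y\|$ and $m(x/y)=\sup\{a: ay\le x\}$.

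Until Section 5, families consist of continuous, order-preserving, positively homogeneous maps $\mathcal K\to\mathcal K$. We set
$$\|f\|=\sup\{\|f(x)\|:x\in\mathcal K,\ \|x\|\le1\},\qquad \rho(f)=\lim_n\|f^n\|^{1/n}.$$
The compositions of $k$ maps of $\mathcal F$ form the set $\Sigma_k(\mathcal F)$, and $\Sigma(\mathcal F)=\bigcup_{k\ge0}\Sigma_k(\mathcal F)$. For families with the same index set, $\operatorname{dist}(\mathcal F,\mathcal G)=\sup_i\|f_i-g_i\|$.

**Definition 2.1 (Finite-length bounds).** For a bounded family $\mathcal F$, let
$$\widehat\rho_k(\mathcal F)=\max_{1\le n\le k}\ \sup_{g\in\Sigma_n(\mathcal F)}\rho(g)^{1/n},\qquad \overline\rho_k(\mathcal F)=\sup_{g\in\Sigma_k(\mathcal F)}\|g\|^{1/k}.$$
The JSR is $\rho=\lim_k\overline\rho_k=\inf_k\overline\rho_k$, and the generalized JSR is $\widehat\rho=\sup_k\widehat\rho_k$. Hence $\widehat\rho_k\le\widehat\rho\le\rho\le\overline\rho_k$.

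**Definition 2.2 (Hölder classes and rates).** For $0<\alpha\le1$ and $L>0$, the class $\mathcal H_\alpha(L)$ consists of the maps with
$$\|f(x)-f(y)\|\le L\|x-y\|^\alpha\qquad\text{for }x,y\in\mathcal K,\ \|x\|,\|y\|\le1.$$
Let $\log^{(j)}$ be the $j$-fold logarithm, with $\log^{(0)}t=t$. For large $t$ put
$$\varepsilon_d(t)=\Big(\frac{\log t}{t}\Big)^{1/(d-1)}\ \text{ if }\alpha=1,\qquad \varepsilon_d(t)=\frac{\log^{(d-1)}t}{\log^{(d-2)}t}\ \text{ if }\alpha<1.$$

The case $\alpha<1$ includes the maps $x\mapsto(B(Ax)^\alpha)^{1/\alpha}$ used in the experiments of [6]. The positive constants $c,C$ may change from line to line. They, and the thresholds meant by "large" and "small" in Section 3, depend only on $\mathcal K$, the norm and $\alpha$.

If $f\in\mathcal H_\alpha(L)$, then $f/L$ preserves the unit ball of $\mathcal K$. So a composition $g$ of $k$ such maps satisfies
$$\|g\|\le L^k,\qquad \|g(x)-g(y)\|\le L^k\|x-y\|^{\alpha^k}\quad(\|x\|,\|y\|\le1).\tag{2.1}$$
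Suppose that $\mathcal F,\mathcal G\subset\mathcal H_\alpha(L)$ and $\operatorname{dist}(\mathcal F,\mathcal G)\le L\delta$ with $\delta\le1$. Replacing one factor at a time shows that corresponding compositions $g,g'$ of length $k$ satisfy
$$\|g-g'\|\le kL^k\delta^{\alpha^k}.\tag{2.2}$$

## 3 The polyhedral setting

In this section $\mathcal K$ is polyhedral. Fix $\psi\in\operatorname{Int}\mathcal K^*$, and let $\mathcal E$ be the set of generators $v$ of the extreme rays with $\psi(v)=1$. We use the norm with unit ball $\operatorname{conv}(\pm\mathcal E)$, which equals $\psi$ on $\mathcal K$. Another norm only changes the constants in the theorems below.

Put $p=|\mathcal E|$ and $N=2^p$. For nonempty $S\subset\mathcal E$ let $v_S=\sum_{v\in S}v$. On $\mathcal K$, the function $m(\cdot/y)$ is the minimum of $\phi(\cdot)/\phi(y)$ over the facet functionals with $\phi(y)>0$. It is therefore Lipschitz, and there is $b\ge1$ such that
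$$|m(x/v_S)-m(y/v_S)|\le b\|x-y\|\qquad\text{for all }x,y\in\mathcal K\text{ and all }S.\tag{3.1}$$

### 3.1 An effective Berger–Wang formula

As in [12], a trajectory that returns near a face will give a lower bound on a spectral radius. To obtain a rate, we use that a point of $\mathcal K$ has coefficients on at most $d$ scales, and we argue by induction on the number of scales that are visible.

**Proposition 3.1.** *There is a constant $C_0$ with the following property. For $0<\theta\le1/3$ define*
$$\Delta_1=C_0\log(1/\theta),\qquad n_{j+1}=\lceil 6N\Delta_j/\theta\rceil,\qquad \Delta_{j+1}=C_0\,n_{j+1}\,\alpha^{-n_{j+1}}.$$
*If $\mathcal F\subset\mathcal H_\alpha(L)$, $L\ge e$ and $\widehat\rho_{n_d}(\mathcal F)\le1$, then $\overline\rho_k(\mathcal F)\le L^{(d+1)\theta}$ for all $k\ge n_d$.*

*Proof.* By Carathéodory's theorem, fix for each $x\in\mathcal K\setminus\{0\}$ a convex combination $\hat x=\sum_{v\in\mathcal E}a_v(x)v$ with at most $d$ nonzero terms. Put
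$$S_j(x)=\{v:a_v(x)\ge L^{-\Delta_j}\}.$$
These sets increase with $j$. Call $x$ *$j$-thin* if $|S_j(x)|\le j$.

Let $E_1=p$ and $E_{j+1}=6N\Delta_j$. For $C_0\ge p$ we have $1\le E_j\le\Delta_j$ and $E_{j+1}\le\theta n_{j+1}$. We claim that, for $1\le j\le d$, every trajectory $x_{t+1}=f_t(x_t)$ whose points $x_0,\dots,x_n$ are nonzero and $j$-thin satisfies
$$\|x_n\|\le L^{E_j+j\theta n}\|x_0\|.\tag{3.2}$$
Every nonzero point is $d$-thin, so the case $j=d$ proves the proposition.

*The case $j=1$.* Let $\eta=dL^{-\Delta_1}$ and $\xi=L\eta+bL(2\eta)^\alpha$. Since $L\ge e$, a large $C_0$ ensures $\eta<1$ and
$$\xi L^p\le 3bd\,L^{p+1-\alpha\Delta_1}\le 3bd\,e^{p+1}\theta^{\alpha C_0}\le\theta .$$
Each $S_1(x_t)$ is a singleton $\{v_t\}$, with $\hat x_t\ge(1-\eta)v_t$ and $\|\hat x_t-v_t\|\le2\eta$. Put $r_t=\|x_{t+1}\|/\|x_t\|$ and $w_t=m(f_t(v_t)/v_{t+1})$. Both are at most $L$. As $f_t(\hat x_t)\ge(1-\eta)r_tv_{t+1}$, inequality (3.1) gives $r_t\le w_t+\xi$.

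View step $t$ as an edge from $v_t$ to $v_{t+1}$ of weight $w_t$. Along a cycle of at most $p$ edges the product of the weights is at most $1$, by Lemma A.1(i) and $p\le n_d$. Deleting such cycles one at a time shows that every product of consecutive weights is at most $L^p$. In the expansion of $\prod_t(w_t+\xi)$, a term with $i$ factors $\xi$ contains at most $i+1$ such products. Therefore
$$\prod_{t<n}r_t\le L^p(1+\xi L^p)^n\le L^{p+\theta n}.$$

*From $j$ to $j+1$.* Let all the points be $(j+1)$-thin, and assume first that $n\le n_{j+1}$. Call $t$ *marked* if $x_t$ is not $j$-thin. In that case $S_j(x_t)=S_{j+1}(x_t)$, and we call this set the *label* of $t$.

Let $s<t$ be marked times with the same label $S$. Put $g=f_{t-1}\circ\dots\circ f_s$, $r=\|x_t\|/\|x_s\|$ and $y=\sum_{v\in S}a_v(x_s)v$. Then $y\le v_S$ and $\|\hat x_s-y\|\le dL^{-\Delta_{j+1}}$. For large $C_0$, (2.1) gives
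$$b\|g(\hat x_s)-g(y)\|\le bd\,L^{(1-C_0)n_{j+1}}\le1.$$
Moreover $g(\hat x_s)=r\hat x_t\ge rL^{-\Delta_j}v_S$. By (3.1),
$$1\ge\rho(g)\ge m(g(v_S)/v_S)\ge m(g(y)/v_S)\ge rL^{-\Delta_j}-1 .$$
Thus $r\le2L^{\Delta_j}\le L^{2\Delta_j}$.

Now select the interval from the first marked time to the last time with the same label, and repeat to the right of it. At most $N$ intervals are selected, since no label is used twice. The remaining times form at most $N+1$ intervals of $j$-thin points, and at most $2N$ steps join neighbouring intervals. Hence
$$\log_L\frac{\|x_n\|}{\|x_0\|}\le2N\Delta_j+(N+1)E_j+2N+j\theta n\le E_{j+1}+j\theta n.$$
A longer trajectory splits into $\lceil n/n_{j+1}\rceil$ pieces of length at most $n_{j+1}$. Since $\lceil n/n_{j+1}\rceil E_{j+1}\le E_{j+1}+\theta n$, we obtain (3.2) for $j+1$. ∎

**Theorem 3.2.** *Let $\mathcal K$ be polyhedral and $\mathcal F\subset\mathcal H_\alpha(L)$. For all large $k$,*
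$$\overline\rho_k(\mathcal F)\le\widehat\rho_k(\mathcal F)^{1-\theta_k}(eL)^{\theta_k},\qquad\theta_k=C\varepsilon_d(k).\tag{3.3}$$
*In particular, the interval $[\widehat\rho_k(\mathcal F),\overline\rho_k(\mathcal F)]$, which contains $\rho(\mathcal F)$, has length at most $CL\,\varepsilon_d(k)$.*

*Proof.* In Proposition 3.1 we have $1/\theta\le n_2\le C\theta^{-1}\log(1/\theta)$. If $\alpha=1$, then $n_{j+1}\le Cn_j/\theta$, so
$$n_d\le C\theta^{-(d-1)}\log(1/\theta).$$
If $\alpha<1$, then $n_{j+1}\le e^{Cn_j}$, so $n_d$ is at most the $(d-2)$-fold exponential of $C\theta^{-1}\log(1/\theta)$. In both cases $n_d\le k$ when $\theta$ is a sufficiently large constant multiple of $\varepsilon_d(k)$.

Take $\lambda>0$ with $\widehat\rho_k(\mathcal F)\le\lambda\le L$. The proposition, applied to $\mathcal F/\lambda\subset\mathcal H_\alpha(eL/\lambda)$, gives
$$\overline\rho_k(\mathcal F)\le\lambda(eL/\lambda)^{(d+1)\theta}.$$
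Letting $\lambda\to\widehat\rho_k(\mathcal F)$ yields (3.3). The last assertion follows from the weighted arithmetic–geometric mean inequality. ∎

Since $\widehat\rho_k\le\rho$, the stability estimate of [6, Corollary 3.5] takes the following explicit form.

**Corollary 3.3.** *If in addition $\rho=\rho(\mathcal F)>0$, then $\|g\|\le\rho^k(eL/\rho)^{Ck\varepsilon_d(k)}$ for all large $k$ and all $g\in\Sigma_k(\mathcal F)$.*

### 3.2 On the optimality of the rate

We now show that neither end of the interval converges faster in the worst case. The construction starts from a variant of [6, Example 5.16] and adds one dimension at a time. Nested counters are known to produce fractional exponents in a similar way for tropical automata [14, 5].

**Theorem 3.4.** *For every polyhedral cone $\mathcal K$ and every $\alpha\in(0,1]$ there are $L>0$ and families $\mathcal F,\mathcal G_k\subset\mathcal H_\alpha(L)$ such that, for all large $k$,*
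$$\rho(\mathcal F)=1,\qquad \overline\rho_k(\mathcal F)\ge1+c\,\varepsilon_d(k),\qquad \rho(\mathcal G_k)-\widehat\rho_k(\mathcal G_k)\ge c\,\varepsilon_d(k).$$
*Each family has at most $2d-1$ maps, and these are piecewise linear if $\alpha=1$.*

*Proof. Construction.* Choose faces $G_1\subset\dots\subset G_d=\mathcal K$ with $\dim G_j=j$. Choose $e_1\in\mathcal E\cap G_1$ and $e_j\in\mathcal E\cap(G_j\setminus G_{j-1})$. Then $u_j=e_1+\dots+e_j$ lies in the relative interior of $G_j$.

For $j\ge2$, take linear functionals $\phi_j,\gamma_j$ that are nonnegative on $G_j$ and vanish there exactly on $G_{j-1}$ and on $\mathbb R_+e_j$, respectively. Normalize them by $\phi_j(e_j)=\gamma_j(e_{j-1})=1$. On $G_j$ define
$$P_j(x)=x-\phi_j(x)e_j+B\min\{\phi_j(x),\gamma_j(x)\}\,u_{j-1}.$$
This map is the identity on $G_{j-1}$ and sends $e_j$ to $0$. If $B$ is large, it sends the remaining generators of $G_j$ into $G_{j-1}$. Also $P_j(x+y)-P_j(x)-P_j(y)\in\mathbb R_+u_{j-1}$. So $P_j$ maps $G_j$ into $G_{j-1}$ and preserves the order.

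For a self-map $f$ of $G_{j-1}$, define the following self-maps of $G_j$:
$$f^\uparrow(x)=f(P_jx)+\phi_j(x)e_j,\qquad R_j(x)=\psi(x)e_j,$$
$$A_j(x)=x+\phi_j(x)^{1-\alpha}\min\{\phi_j(x),\gamma_j(x)\}^\alpha\,u_{j-1}.$$
Put $\mathcal F_1=\{\mathrm{Id}\}$, $\mathcal F_j=\{f^\uparrow:f\in\mathcal F_{j-1}\}\cup\{A_j,R_j\}$ and $\mathcal F=\mathcal F_d$. All these maps are homogeneous, order-preserving and $\alpha$-Hölder on bounded sets.

*The JSR.* We show by induction that $\rho(g)=1$ for $g\in\Sigma(\mathcal F_j)$, using Lemma A.1. Every such $g$ fixes $e_j$. If $R_j$ occurs in $g$, we may permute the factors cyclically so that it acts last. The range is then $\mathbb R_+e_j$, and $\rho(g)=1$. Otherwise $\phi_j\circ g=\phi_j$. An eigenvector then either has eigenvalue $1$ or lies in $G_{j-1}$, where $g$ acts as an element of $\Sigma(\mathcal F_{j-1})$. This completes the induction, and Theorem 3.2 gives $\rho(\mathcal F)=1$.

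*Growth.* Let $H(n)=n$ if $\alpha=1$, and $H(n)=\alpha^{1-n}$ if $\alpha<1$. We have
$$A_j(e_j+su_{j-1})\ge e_j+(s+\min\{1,s\}^\alpha)u_{j-1}.$$
While $s\le1$, the new coefficient is at least $\max\{2s,s^\alpha\}$. It follows that
$$A_j^n(e_j+2^{-h}u_{j-1})\ge u_j\qquad\text{for }0\le h\le H(n).\tag{3.4}$$
Define
$$\Gamma_j(n)=\max_{g\in\Sigma_n(\mathcal F_j)}\log_2m(g(u_j)/e_j).$$
This is nonnegative and nondecreasing in $n$, since every map fixes $e_j$. The composition $R_2A_2^{n-1}$ gives $\Gamma_2(n)\ge\log_2(n+1)$.

Let $j\ge2$, and note that $f^\uparrow(e_{j+1}+y)\ge e_{j+1}+f(y)$ for $y\in G_j$. Start from a point above $e_{j+1}+2^he_j$, where $0\le h\le H(n)$, and do the following.

1. Apply $A_{j+1}$. The result dominates $e_{j+1}+2^h(e_j+2^{-h}u_{j-1})$.
2. Apply $A_j^\uparrow$ $n$ times. By (3.4), the result dominates $e_{j+1}+2^hu_j$.
3. Apply the lifts of the $n$ maps realizing $\Gamma_j(n)$. The result dominates $e_{j+1}+2^{h+\Gamma_j(n)}e_j$.

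Begin at $u_{j+1}$ with $h=0$ and perform $q$ such rounds, stopping early if $h>H(n)$. Then apply $R_{j+1}$. This shows that
$$\Gamma_{j+1}\big((2n+1)q+1\big)\ge\min\{q\,\Gamma_j(n),\,H(n)\}.$$
For large $k$ take $n=\lceil k\varepsilon_{j+1}(k)\rceil$ if $\alpha=1$, and $n=1+\lceil\log k/\log(1/\alpha)\rceil$ otherwise. Let $q=\lfloor(k-1)/(2n+1)\rfloor$. In both cases
$$n\to\infty,\qquad q\ge ck/n,\qquad H(n)\ge k\varepsilon_{j+1}(k),\qquad\varepsilon_j(n)\ge c\,\varepsilon_{j+1}(k).$$
Induction on $j$ gives $\Gamma_j(k)\ge ck\varepsilon_j(k)$. Since $\overline\rho_k(\mathcal F)^k\ge2^{\Gamma_d(k)}/d$, the assertion on $\overline\rho_k$ follows.

*Perturbation.* Let $\delta_n=2^{-H(n)}$ and $z=e_d+\delta_nu_{d-1}$. Obtain $\mathcal F^{(n)}$ from $\mathcal F$ by replacing $R_d$ with $R(x)=\psi(x)z$. All these families lie in one class $\mathcal H_\alpha(L)$ with $L\ge d$, and $\operatorname{dist}(\mathcal F,\mathcal F^{(n)})\le L\delta_n$. If $g\in\Sigma_n(\mathcal F)$ realizes $\Gamma_d(n)$, the corresponding $g'\in\Sigma_n(\mathcal F^{(n)})$ satisfies $g'\ge g$, because $R\ge R_d$. By (3.4), $A_d^nRg'(u_d)\ge2^{\Gamma_d(n)}u_d$. Hence
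$$\rho(\mathcal F^{(n)})\ge2^{\Gamma_d(n)/(2n+1)}\ge1+c\,\varepsilon_d(n).\tag{3.5}$$

A composition without $R$ has spectral radius $1$. A composition of length at most $k$ containing $R$ is a cyclic permutation of some $Rg$, so its spectral radius is $\psi(g(z))=\|gR(e_d)\|$. All unperturbed compositions fix $e_d$, so (2.2) bounds this number by $1+kL^k\delta_n^{\alpha^k}$. If $n$ is a large fixed multiple of $k$, the bound is at most $1+2^{-k}$. Thus $\mathcal G_k=\mathcal F^{(n)}$ has the required property. ∎

### 3.3 About the modulus of continuity

Continuity of the JSR is proved from above in [6, Theorem 5.31], and in full on polyhedral cones in [12, Theorem 3.3]. We can now find its exact modulus. Unlike in the linear case, it is not of Hölder type, even in dimension two.

**Theorem 3.5.** *Let $\mathcal K$ be polyhedral. Put $T=\log(1/\delta)$ if $\alpha=1$, and $T=\log\log(1/\delta)$ if $\alpha<1$. For small $\delta>0$,*
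$$c\,\varepsilon_d(T)\le\sup\big\{|\rho(\mathcal F)-\rho(\mathcal G)|:\ \mathcal F,\mathcal G\subset\mathcal H_\alpha(1),\ \operatorname{dist}(\mathcal F,\mathcal G)\le\delta\big\}\le C\varepsilon_d(T).$$

*Proof.* For the lower bound, take the least $n$ with $\delta_n\le\delta$. It is comparable to $T$. Now use (3.5) for the families $\mathcal F/L$ and $\mathcal F^{(n)}/L$ of the last proof.

For the upper bound, let $\mu=\rho(\mathcal G)\le1$. We may assume $\mu\ge\max\{\rho(\mathcal F),\varepsilon_d(T)\}$, so that $\Lambda=\log(e/\mu)\le1+\log T$. For a small constant $c$, the integer $k=\lfloor cT/\Lambda\rfloor$ is large and satisfies $k\delta^{\alpha^k}\le\mu^k/2$. By (2.2) and (3.3),
$$2^{-1/k}\mu\le\overline\rho_k(\mathcal F)\le\rho(\mathcal F)^{1-\theta_k}e^{\theta_k}.$$
Taking logarithms gives $\log(\mu/\rho(\mathcal F))\le C\Lambda\varepsilon_d(k)$. Since $t\varepsilon_d(t)$ is eventually increasing, $\varepsilon_d(k)\le C\Lambda\varepsilon_d(T)$. Therefore
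$$\mu-\rho(\mathcal F)\le\mu\log\frac{\mu}{\rho(\mathcal F)}\le C\mu\Lambda^2\varepsilon_d(T)\le C\varepsilon_d(T).\qquad∎$$

## 4 The non-polyhedral setting

On a general cone, a point close to $x$ need not dominate any positive multiple of $x$. We show that Hölder regularity overcomes this on Lorentz cones, whereas even Lipschitz regularity does not on semidefinite cones.

### 4.1 Lorentz cones

**Definition 4.1.** A *robust cycle of rate $\lambda>0$* consists of a map $g\in\Sigma_n(\mathcal F)$, $n\ge1$, and a nonempty compact set $U\subset\mathcal K\setminus\{0\}$ with the following property. Every $y\in\mathcal K$ in some neighbourhood of $g(U)$ satisfies $y\ge\lambda^nz$ for some $z\in U$.

Iteration shows that $\rho(g)\ge\lambda^n$ in this case. The next proof follows the pattern of closing arguments in hyperbolic dynamics [9], with times selected as in Pliss's lemma [13].

**Theorem 4.2.** *Let $\mathcal K=\{(a,w)\in\mathbb R\times\mathbb R^{d-1}:|w|\le a\}$ and $\mathcal F\subset\mathcal H_\alpha(L)$. Then $\mathcal F$ has robust cycles of every positive rate smaller than $\rho(\mathcal F)$. In particular, $\widehat\rho(\mathcal F)=\rho(\mathcal F)$.*

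*Proof.* Use the norm $\max\{|a|,|w|\}$, and let $u=(1,0)$. After scaling, we assume $\rho=\rho(\mathcal F)>1$ and seek a robust cycle of rate $1$.

If $g(u)\gg u$ for some $g\in\Sigma(\mathcal F)$, take $U=\{u\}$. Otherwise every $g(u)=(a,w)$ has $a-|w|\le1$. Choose a unit vector $\nu$ with $\langle\nu,w\rangle=|w|$. A unit vector $x\in\mathcal K$ satisfies $x\le2u$, so $g(x)=(a',w')$ has $a'-\langle\nu,w'\rangle\le2$. If $a'>0$, this gives $|w'/a'-\nu|^2\le4/a'$. Thus, for unit vectors $x,z\in\mathcal K$ with nonzero images,
$$\big\|\widehat{g(x)}-\widehat{g(z)}\big\|\le4\min\{\|g(x)\|,\|g(z)\|\}^{-1/2}.\tag{4.1}$$

Choose $1<\lambda<\rho<\mu$ with $\tau=\mu\lambda^{-1-\alpha/2}<1$. Choose $B$ with $\|g\|\le B\mu^t$ for all $t$ and all $g\in\Sigma_t(\mathcal F)$. Then choose $n_0$, $\eta>0$ and $n_1\ge n_0$, in this order, such that
$$\sum_{t\ge n_0}6LB\tau^t\le\tfrac14,\qquad L^{n_0}\eta^{\alpha^{n_0}}\le\tfrac14,\qquad 6\lambda^{-n_1/2}\le\tfrac\eta3,\qquad\lambda^{n_1}\ge4.$$
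We first find a trajectory $x_{t+1}=f_t(x_t)$ of length $n\ge n_1$ with
$$\|x_0\|=1,\qquad\|x_t\|\ge\lambda^t\ \ (t\le n),\qquad\|\hat x_n-x_0\|\le\eta/3.\tag{4.2}$$

Take a trajectory with $\|y_0\|=1$ and $\|y_k\|\ge\rho^k/2$, and put $a_t=\lambda^{-t}\|y_t\|$. Call $s$ *good* if $a_s\le a_t$ for all $t\in[s,k]$. The first good time has $a_s\le1$, consecutive good times $s<s'$ satisfy $a_{s'}\le a_{s+1}\le La_s$, and $k$ is good. So the number of good times tends to infinity with $k$. By compactness of the unit sphere, for large $k$ there are good times $s$ and $s+n$ with $n\ge n_1$ and $\|\hat y_{s+n}-\hat y_s\|\le\eta/3$. Then $x_t=y_{s+t}/\|y_s\|$ satisfies (4.2).

Let $U=\{z\in\mathcal K:\|z\|=1,\ \|z-x_0\|\le\eta\}$. For $z_0\in U$ put $z_{t+1}=f_t(z_t)$ and $c_t=\|z_t\|/\|x_t\|$. By (2.1), $c_{n_0}\ge3/4$. If $t<n$ and $c_t\ge1/2$, then (4.1) gives $\|\hat z_t-\hat x_t\|\le6\lambda^{-t/2}$. Also $\|f_t(\hat x_t)\|\ge\lambda^t/(B\mu^t)$, so
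$$\frac{c_{t+1}}{c_t}=\frac{\|f_t(\hat z_t)\|}{\|f_t(\hat x_t)\|}\ge1-6LB\tau^t.$$
By induction, $c_t\ge9/16$ for $n_0\le t\le n$. Hence $\|z_n\|\ge2$ and $\|\hat z_n-x_0\|\le2\eta/3$.

Let $g=f_{n-1}\circ\dots\circ f_0$. Every $y\in\mathcal K$ sufficiently close to $g(U)$ then has $\hat y\in U$ and $y\ge\hat y$. ∎

### 4.2 Positive semidefinite matrices

The cone $\mathbb S^n_+$ of real positive semidefinite $n\times n$ matrices is a Lorentz cone for $n=2$. We show that the equality fails for every larger $n$. The fast switching rule will be a sequence of Toeplitz type whose position can be read from short windows. Let $v(t)$ be the $2$-adic valuation of an integer $t\ne0$, and put $\ell_n=2^{\lfloor n/2\rfloor+6}$.

**Lemma 4.3.** *There is $w\in\{0,1\}^{\mathbb Z}$ with the following property for every $n\ge0$. If $w_{t-i}=w_{t'-i}$ for $1\le i\le\ell_n$, then $t\equiv t'\pmod{2^{n+1}}$.*

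*Proof.* Let $b_i(T)=\lfloor T/2^i\rfloor\bmod2$. At the positions $16T,\dots,16T+15$ write the block
$$1\,1\,0\;b_0(T)\;0\;b_{2v(T)}(T)\;0\;b_{2v(T)+1}(T)\;0^8.$$
For $T=0$ the three variable digits are $0$.

The word $11$ occurs only at the start of a block, so $t'-t=16J$ for some integer $J$. Blocks $T$ and $T+J$ agree for at least $2^{\lfloor n/2\rfloor+1}$ consecutive values of $T$. The digit $b_0$ shows that $J$ is even. Suppose that $J\neq0$ and $i=v(J)\le n$. Choose one of these $T$ with $v(T)=\lfloor i/2\rfloor<i$. Then $v(T+J)=v(T)$, so both blocks display the digit $b_i$ in the same place. But $b_i(T+J)\ne b_i(T)$, a contradiction. ∎

**Theorem 4.4.** *For every $n\ge3$ there is a pair $\mathcal F=\{f_0,f_1\}$ of Lipschitz, homogeneous, order-preserving self-maps of $\mathbb S^n_+$ with*
$$\widehat\rho(\mathcal F)\le\tfrac18<\tfrac12\le\rho(\mathcal F).$$

*Proof.* It suffices to treat $\mathbb S^3_+$. For larger matrices, act on the leading $3\times3$ block and pad with zeros. One coordinate $s_1$ will record the past switching, and another coordinate $s_2$ will amplify its deviations from $w$.

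*Auxiliary functions.* Put $\theta_t=\sum_{i\ge1}4^{-i}w_{t-i}$. Two sums of this form, with digits in $\{0,1\}$, share their first $\ell$ digits if they differ by at most $4^{-\ell-1}$. Define
$$D_n(\sigma)=\inf_{t\ne0,\ v(t)=n}|\sigma-\theta_t|,\qquad D=\inf_{n\ge0}D_n,\qquad\gamma_n=16^{-\ell_n-2}.$$
By Lemma 4.3, $D_n+D_{n'}\ge4^{-\ell_n-1}\ge4\gamma_n$ for $n<n'$. So $D_n(\sigma)<2\gamma_n$ holds for at most one $n$, and then $D(\sigma)=D_n(\sigma)$.

Fix $\Lambda$ so large that the numbers $\eta_n=\Lambda^{-2^{n-1}}$ satisfy
$$2\eta_n\le\min\{\gamma_n,\,4^{-2^n-\ell_n-1}\}\qquad\text{for all }n\ge0.$$
For $\sigma,y\in[0,1]$ put
$$\eta(\sigma)=\sup_n\min\{\eta_n,(2\gamma_n-D_n(\sigma))_+\},\qquad\zeta(\sigma)=\sup_n\,(2\eta_n-D_n(\sigma))_+,$$
$$\chi(\sigma,y)=\sup_n\,(\gamma_n-\max\{D_n(\sigma),y\})_+.$$
These functions are $1$-Lipschitz and take values in $[0,1]$. Moreover $\Lambda\eta^2\le1$, and
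$$D_n<\gamma_n\ \Rightarrow\ \eta=\eta_n,\qquad\qquad D<\eta\ \Rightarrow\ \zeta>\eta.\tag{4.3}$$
Since $\sum_n2^{-n}\ell_n<\infty$, dominated convergence provides $C_1\ge1$ with
$$\sum_{n\ge0}2^{-n}\log\Big(1+\frac1{C_1\gamma_n^2}\Big)\le\log2.\tag{4.4}$$
Let $C_2=800\,C_1\Lambda^2$.

*The maps.* For $X=(X_{ij})_{0\le i,j\le2}\in\mathbb S^3_+$ and $i=1,2$, put
$$m=X_{00},\qquad r_i=\min_{\sigma\in[0,1]}(X_{ii}-2\sigma X_{0i}+\sigma^2m),\qquad r=r_1+r_2.$$
If $m>0$, let $s_i$ be the minimizer, that is, the point of $[0,1]$ nearest to $X_{0i}/m$. Write $x:y=xy/(x+y)$ for the parallel sum, which is nondecreasing and Lipschitz on $\mathbb R_+^2$. For $a\in\{0,1\}$ and $m>0$ define
$$q=C_1\big(m\chi(s_1,s_2)^2+2r\big),\qquad p=m\zeta(s_1)^2+r_1,\qquad z=D(s_1)^2+s_2+r/m,$$
$$M=m:q,\qquad S_1=(s_1+a)/4,\qquad S_2=\Lambda\min\{z,\eta(s_1)^2\},$$
$$R_1=r_1/8,\qquad R_2=C_2\big(r_1+\min\{r:m,\ p\}\big),$$
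and finally
$$f_a(X)=M\xi\xi^\top+\operatorname{diag}(0,R_1,R_2),\qquad\xi=(1,S_1,S_2)^\top.$$
For $m=0$ we use the continuous extension $f_a(X)=\operatorname{diag}(0,r_1/8,C_2r_1)$.

The maps are homogeneous. Since $S_i\in[0,1]$, the quantities $m,r_i$ of $f_a(X)$ are $M,R_i$, and if $M>0$ its quantities $s_i$ are $S_i$. The theorem follows from three claims, proved below.

**Claim 1.** The maps $f_a$ are Lipschitz and order-preserving.

**Claim 2.** $\rho(\mathcal F)\ge1/2$.

**Claim 3.** $\rho(g)\le8^{-P}$ for every $P\ge1$ and $g\in\Sigma_P(\mathcal F)$. ∎

*Proof of Claim 1.* By continuity it suffices to work on the convex set $\{m>0\}$. The functions $m,r_i$ are Lipschitz. The functions $s_i$ and $\min\{r/m,1\}$ are bounded, with local Lipschitz constants $O(1/m)$. The same holds for $\xi$, because $\eta\le1$. Hence $q,p,M,R_1,R_2$ are Lipschitz. Since $M\le m$, so is $M\xi\xi^\top$.

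For monotonicity, move along $X+\tau Y$ with $Y\in\mathbb S^3_+$. Dots denote derivatives in $\tau$, which exist almost everywhere. We have $\dot m=Y_{00}$ and $\dot r_i=Y_{ii}-2s_iY_{0i}+s_i^2Y_{00}$, while $m\dot s_i$ equals $0$ or $Y_{0i}-s_iY_{00}$. The Cauchy–Schwarz inequality for $Y$ gives
$$\dot m\ge0,\qquad\dot r_i\ge0,\qquad m^2\dot s_i^2\le\dot m\,\dot r_i.\tag{4.5}$$
The derivative of $m\chi^2+r$ is therefore at least $(\chi\sqrt{\dot m}-\sqrt{\dot r})^2$, so $\dot q\ge C_1\dot r$. In the same way $\dot p\ge0$. Thus $\dot M,\dot R_1\ge0$ and $\dot R_2\ge C_2\dot r_1$.

For $h\in\mathbb R^3$, the derivative of $h^\top f_ah$ is
$$\sum_{i=1,2}\Big(\tfrac12\dot M(\xi^\top h)^2+2M\dot S_i(\xi^\top h)h_i+\dot R_ih_i^2\Big).$$
It is nonnegative where $M=0$. Where $M>0$, it suffices to check that
$$2\dot S_i^2\le W\dot R_i,\qquad\text{where } W=\frac{\dot M}{M^2}=\frac{\dot m}{m^2}+\frac{\dot q}{q^2}.\tag{4.6}$$
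For $i=1$ this follows from (4.5). Almost everywhere on $\{z\ge\eta^2\}$ we have $|\dot S_2|\le2\Lambda|\dot s_1|$, so (4.5) and $C_2\ge8\Lambda^2$ give (4.6) for $i=2$.

On the open set $\{z<\eta^2\}$, (4.3) gives $r<m\eta^2\le p$. So there $R_2=C_2(r_1+r:m)$, $\beta=r/m\le1$ and $q\le3C_1m$. With $\mu=\dot m/m$ and $\nu=\dot r/m$ we obtain
$$|\dot S_2|\le\Lambda(3\sqrt{\mu\nu}+\nu+\beta\mu),\qquad mW\ge\frac{\mu+\nu}{9C_1},\qquad\frac{\dot R_2}m\ge\frac{C_2(\nu+\beta^2\mu)}4.$$
Hence $2\dot S_2^2\le22\Lambda^2(\mu\nu+\nu^2+\beta^2\mu^2)\le W\dot R_2$. ∎

*Proof of Claim 2.* For $t\ge1$ let $Z_t=(1,\theta_t,0)^\top(1,\theta_t,0)$. At $Z_t$ we have $r=z=0$ and $\chi\ge\gamma_{v(t)}$. Since $\theta_{t+1}=(\theta_t+w_t)/4$, it follows that
$$f_{w_t}(Z_t)=c_tZ_{t+1},\qquad c_t\ge\Big(1+\frac1{C_1\gamma_{v(t)}^2}\Big)^{-1}.$$
At most $k2^{-n}$ integers $t\in[1,k]$ have $v(t)=n$. So (4.4) gives $c_1\cdots c_k\ge2^{-k}$. ∎

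*Proof of Claim 3.* Suppose that $\rho(g)>8^{-P}$. By Lemma A.1(ii) there is a trajectory $X_{j+1}=f_{a_j}(X_j)$, $j\in\mathbb Z$, with $a_{j+P}=a_j$ and $X_{j+P}=\rho(g)X_j\ne0$.

Each step divides $r_1$ by $8$, so $r_1=0$ throughout. Then $m>0$ throughout, since otherwise the next point would be $0$. The sequences $\sigma_j=s_1(X_j)$ and $y_j=s_2(X_j)$ are periodic, and $\sigma_j=\sum_{i\ge1}4^{-i}a_{j-i}$.

*Case 1: $\zeta(\sigma_j)>0$ for all $j$.* Choose a periodic sequence of nonzero integers $t_j$ with $|\sigma_j-\theta_{t_j}|<2\eta_{v(t_j)}$. If $2^n\mid t_j$, then $a_{j-i}=w_{t_j-i}$ for $1\le i\le2^n+\ell_n$. Thus, if $2^n$ divides both $t_j$ and $t_{j+2^n}$, Lemma 4.3 gives
$$t_{j+2^n}\equiv t_j+2^n\pmod{2^{n+1}}.$$
Consequently, if $2^n\mid t_j$ for all $j$ in a residue class modulo $2^n$, the same holds with $n+1$ in place of $n$ for one of its two subclasses. Starting from $n=0$, we find that $v(t_j)$ is unbounded. This contradicts periodicity.

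*Case 2: $\zeta(\sigma_{j_0})=0$ for some $j_0$.* Then $p=0$ at time $j_0$, so $r=0$ at time $j_0+1$. The condition $r=0$ is preserved, and by periodicity it holds at all times. As $M>0$, we must have $\chi(\sigma_j,y_j)>0$ for every $j$. Hence there are $n_j$ with $D_{n_j}(\sigma_j)<\gamma_{n_j}$ and $y_j<\gamma_{n_j}$, and
$$y_{j+1}=\Lambda\min\{D(\sigma_j)^2+y_j,\ \eta_{n_j}^2\}.$$
Call $j$ *saturated* if the minimum equals $\eta_{n_j}^2$. The index $j_0$ is saturated, because $D(\sigma_{j_0})\ge2\eta_{n_{j_0}}$.

Choose a saturated $j$ with $n=n_j$ minimal, and let $j'$ be the next saturated index. The recursion gives
$$y_{j'}\ge\Lambda^{j'-j-2^n},\qquad y_{j'}\ge D(\sigma_i)^2\quad(j<i<j').$$
Since $y_{j'}<\gamma_{n_{j'}}\le\gamma_n<1$, the first inequality yields $0<j'-j<2^n$.

The second inequality, together with the bounds at $j$ and $j'$, lets us choose integers $t_j,\dots,t_{j'}$ with
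$$|\sigma_i-\theta_{t_i}|<\sqrt{\gamma_n}=4^{-\ell_n-2},\qquad 2^n\mid t_j,\qquad2^n\mid t_{j'}.$$
Each $\sigma_i$ shares $\ell_n+1$ digits with $\theta_{t_i}$. By Lemma 4.3, $t_{i+1}\equiv t_i+1\pmod{2^{n+1}}$ for $j\le i<j'$. Therefore $2^n\mid j'-j$, a contradiction. ∎

## 5 The subhomogeneous setting

Now let $\mathcal F$ consist of continuous, order-preserving maps that are subhomogeneous, that is, $f(tx)\le tf(x)$ for $t\ge1$. As in [6], we set $\rho(\mathcal F)=\limsup_k\overline\rho_k(\mathcal F)$. The maps $f_t(x)=f(tx)/t$ decrease with $t$. Their limits $f_0$ and $f_\infty$, as $t\to0$ and $t\to\infty$, form the homogeneous families $\mathcal F_0$ and $\mathcal F_\infty$.

**Theorem 5.1.** *Let $\mathcal F$ be finite or, more generally, compact for locally uniform convergence. Let all the maps $f_0,f_\infty$ be finite and continuous. Assume either that $\mathcal K$ is polyhedral and $\mathcal F_0$ is bounded and equicontinuous, or that $\mathcal K$ is a Lorentz cone and $\mathcal F_0\subset\mathcal H_\alpha(L)$. Then*
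$$\rho(\mathcal F)=\begin{cases}\rho(\mathcal F_0)&\text{if }\rho(\mathcal F_0)\le1,\\ \rho(\mathcal F_\infty)&\text{if }\rho(\mathcal F_\infty)\ge1,\\ 1&\text{otherwise.}\end{cases}$$

For a finite family on a polyhedral cone, these are exactly the hypotheses of [6, Theorem 4.7].

*Proof.* From $f_\infty\le f\le f_0$ we get $\rho(\mathcal F_\infty)\le\rho(\mathcal F)\le\rho(\mathcal F_0)$. It remains to show that
$$\min\{1,\rho(\mathcal F_0)\}\le\rho(\mathcal F)\le\max\{1,\rho(\mathcal F_\infty)\}.$$
By Dini's theorem, both limits of $f_t$ are locally uniform. Also $(f\circ h)_t=f_t\circ h_t$. So for $g\in\Sigma(\mathcal F)$ the maps $g_t$ converge locally uniformly to the corresponding compositions $g_0$ and $g_\infty$.

Let $\lambda>\max\{1,\rho(\mathcal F_\infty)\}$, and let $u\in\operatorname{Int}\mathcal K$ dominate the unit ball of $\mathcal K$. Choose $n$ with $g_\infty(u)\ll\lambda^nu$ for all $g\in\Sigma_n(\mathcal F)$. The conditions $g_t(u)\ll\lambda^nu$ define open subsets of the compact space $\mathcal F^n$, which increase with $t$ and cover it. So there is $t\ge1$ with $g(tu)\le\lambda^ntu$ for all $g\in\Sigma_n(\mathcal F)$. Since $\lambda>1$, subhomogeneity gives $g(tu)\le\lambda^{nq}tu$ for all $g\in\Sigma_{nq}(\mathcal F)$. Fewer than $n$ further maps cost a bounded factor, because $\mathcal F_0$ is bounded. Thus $\rho(\mathcal F)\le\lambda$.

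Let $0<\lambda<\min\{1,\rho(\mathcal F_0)\}$. The family $\mathcal F_0$ has a robust cycle $(g_0,U)$ of rate $\lambda$, with $g\in\Sigma_n(\mathcal F)$ for some $n$. On a Lorentz cone this is Theorem 4.2. On a polyhedral cone, Theorem A.2 and Lemma A.1(ii) give $g_0(z)=az$ with $z\ne0$ and $a>\lambda^n$. We then take $U=\{z\}$, using the continuity of $m(\cdot/z)$.

By uniform convergence on $U$, there is $t_0>0$ with the following property: for every $0<t\le t_0$ and $z\in U$ there is $z'\in U$ with $g(tz)\ge\lambda^ntz'$. We may assume that $t_0U$ lies in the unit ball. Since $\lambda<1$, the inequality can be iterated, and $\lambda^{-nq}\|g^q\|$ stays bounded away from $0$. Thus $\rho(\mathcal F)\ge\lambda$. ∎

**Example 5.2 (Neural network layers).** Consider finitely many layers $f_i(x)=A_ix+\tanh(B_ix)$ on $\mathbb R^d_+$, with nonnegative matrices $A_i,B_i$, as in [6, Example 4.8]. Their limits are $A_i+B_i$ at zero and $A_i$ at infinity. The nonlinear JSR is therefore determined by two linear ones:
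$$\rho(\{f_i\})=\operatorname{median}\big\{\rho(\{A_i\}),\ 1,\ \rho(\{A_i+B_i\})\big\}.$$

## A Quoted results from nonlinear Perron–Frobenius theory

**Lemma A.1** ([11, Proposition 5.3.6, Corollary 5.4.2, Proposition 5.3.2]). *Let $f,g$ be continuous, homogeneous, order-preserving self-maps of a finite-dimensional solid closed cone $\mathcal K$.*

*(i) If $f(x)\ge ax$ for some $x\in\mathcal K\setminus\{0\}$, then $\rho(f)\ge a$.*

*(ii) There is $x\in\mathcal K\setminus\{0\}$ with $f(x)=\rho(f)x$.*

*(iii) $\rho(f\circ g)=\rho(g\circ f)$.*

**Theorem A.2** ([12, Theorem 2.1]; used only in Section 5). *Every bounded, equicontinuous family $\mathcal F$ of homogeneous, order-preserving self-maps of a polyhedral cone satisfies $\widehat\rho(\mathcal F)=\rho(\mathcal F)$.*
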